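# ANCESTRAL LINEAGES AND CONFIDENCE INTERVALS FOR POLYMERASE CHAIN REACTIONS

Claude

*Autonomous unpublished manuscript*

Piau bounded the mean and the variance of a uniform sample from a nonhomogeneous polymerase chain reaction, for every finite initial population. We give a short proof of these bounds, with smaller uniform constants. The replications along the lineage of a sampled molecule are written in two ways as a mixture of independent Bernoulli variables. In the second way the mixing parameter is a single exponential variable, and one derivative replaces the study of harmonic moments. The proof also accounts for a covariance that is missing from the published variance formulas.

**Introduction.** Sun (1995) and Weiss and von Haeseler (1995) modeled the polymerase chain reaction (PCR) by a branching process with mutations. The main theorem of Piau (2005a) states that the mean and the variance of a uniform sample are within explicit multiples of $1/S_0$ of their infinite-population limits. Here $S_0$ is the initial population, and the bounds hold for any number of cycles and any efficiencies. Chebyshev's inequality then yields confidence intervals for the mutation rate.

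The published proof is the only one we know. It uses two coupled moment recursions, three monotonicity properties of harmonic moments, fourth-order Taylor estimates and a computer algebra check of small cases. The proof below needs none of these. It consists of four elementary lemmas and treats all initial populations together.

Several ingredients come from earlier work. Conditioning on the population sizes is the basis of the simulation method of Weiss and von Haeseler (1997). The representation of a uniform lineage as a one-parameter mixture is due to Cheek and Johnston (2022); see also Johnston (2017). Igelbrink and Ischebeck (2023) identify the parameter as the largest of independent uniform marks, and they cover discrete time. We prove the nonhomogeneous version that we need. The second inequality in (7) below is the comparison with linear fractional generating functions used by Piau (2005b). What we add is that the bias along the lineage is an increasing $1$-Lipschitz function of one exponential variable, and that matching the two mixtures transfers this information to the population sizes.

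Sections 1 and 2 contain the model and the notation. Section 3 states the results and compares them with the published statements, two of which must be amended. Sections 4–6 contain the whole proof of the main theorem. Section 7 holds complements that this proof does not use.

**1. Model of the PCR.** Fix $n\ge1$ and efficiencies $\lambda_1,\dots,\lambda_n$ in $[0,1]$. Generation $0$ has $S_0=N\ge1$ particles, all in state $0$. At cycle $k$, each particle $x$ passes to generation $k$ with its state $s(x)$ unchanged. Independently, with probability $\lambda_k$, it also produces a copy in state $s(x)+\xi$. The increments $\xi$ are independent of each other and of the genealogy, with mean $\mu$ and variance $\nu$. Let $S_k$ be the size of generation $k$. Let $t$ be the mean state of $\ell$ particles drawn uniformly, with replacement, from generation $n$.

Set $\alpha_k:=\lambda_k/(1+\lambda_k)\le1/2$ and
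$$W:=\sum_k\alpha_k,\qquad \sigma^2:=\nu W+\mu^2\sum_k\alpha_k(1-\alpha_k),$$
where indices run from $1$ to $n$. Piau's uniform bounds are
$$\mu W-\varepsilon(N)\mu\le\mathbb E(t)\le\mu W\qquad(\mu\ge0),\tag{1}$$
$$\sigma^2/\ell\le\mathbb V(t)\le\sigma^2/\ell+(1-1/\ell)\,\eta(N)(\nu+\mu^2)\qquad(\ell\ge3).\tag{2}$$
Here $\varepsilon(N)=1/(N-1)$ and $\eta(N)=2/(N-1)$ for $N\ge2$, while $\varepsilon(1)=3/2$ and $\eta(1)=6$. We obtain them with the smaller constants
$$\varepsilon(N)=1/N,\qquad \eta(N)=2(N+1)/N^2\qquad(N\ge1).\tag{3}$$

**2. Notation.** Let $\gamma_0:=1$ and
$$\gamma_k:=\prod_{j\le k}(1-\alpha_j),\qquad c_k:=\alpha_k(1-2\alpha_k),\qquad v:=\sum_kc_k\gamma_k,\qquad\beta:=\frac{1-\gamma_n}N.$$
Cycle $k$ produces $J_k:=S_k-S_{k-1}$ copies. They form a proportion $p_k:=J_k/S_k$ of generation $k$. Put $A_k:=\alpha_k-\mathbb E(p_k)$ and
$$V:=\sum_kA_k,\qquad V':=\sum_kA_k(1-2\alpha_k+A_k),\qquad K:=\sum_{j\ne k}\operatorname{Cov}(p_j,p_k).$$
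Let $M_k$ and $D_k$ be the empirical mean and variance of the states in generation $k$, and
$$R:=\mathbb V(M_n),\qquad Z:=\nu V+\mu^2(V'-K),\qquad b:=\mathbb E(1/N-1/S_n).$$
The quantities $v,V,V',R$ are Piau's $v_n,V_n,V_n',R_n$.

We write $\mathcal F_k$ for the history up to generation $k$, and $\mathcal S$ for the $\sigma$-algebra generated by $S_1,\dots,S_n$. The model is *nondegenerate* if $\nu+\mu^2>0$ and $0<\lambda_k<1$ for some $k$.

**3. Moments of uniform samples.**

THEOREM A. *We have $\mathbb E(t)=\mu(W-V)$ and $v/(N+1)\le V\le\beta$. If $N\ge2$, then also $V\le v/(N-1)$.*

THEOREM B. *For every $\ell\ge1$,*
$$\mathbb V(t)=(\sigma^2-Z)/\ell+(1-1/\ell)R,$$
*where*
$$-\mu^2\beta^2\le Z\le(\nu+\mu^2)V,\qquad(\nu+\mu^2)V/4\le R\le2(\nu+\mu^2)\beta+\mu^2\beta^2.$$
*Moreover $Z\le2R$, strictly if the model is nondegenerate.*

COROLLARY 1. *Inequalities (1) and (2) hold with the constants (3). The lower bound in (2) is strict if the model is nondegenerate.*

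PROOF. Since $\beta\le1/N$, Theorem A gives (1). By Theorem B, $\mathbb V(t)-\sigma^2/\ell=((\ell-1)R-Z)/\ell$. For $\ell\ge3$, this is at least $(2R-Z)/\ell$ and at most $(1-1/\ell)\,2(\beta+\beta^2)(\nu+\mu^2)$. □

For a sample of size one, $\mathbb V(t)=\sigma^2-Z$, so the comparison with $\sigma^2$ depends on the sign of $Z$.

PROPOSITION 2. (i) *If $N\ge2$, then $Z\ge0$, strictly if the model is nondegenerate.*

(ii) *If $N=1$, then $Z$ can be negative.*

REMARK 3. These results give Theorems F and G and Propositions 19(i)–(iii) and 20 of Piau (2005a). The constant $r_n$ of Theorem G can be taken to be $3(1-\gamma_n)$; see also Section 7.2. Two assertions in those statements are false as printed, and we prove them in corrected form.

First, Theorems D and G there have $V'$ in place of $V'-K$, and the recursion of Theorem E omits the same covariances. These do not vanish. If $N=1$, $n=2$ and $\lambda_1=\lambda_2=1/2$, then $p_1$ is $0$ or $1/2$ with equal probabilities, and the corresponding conditional means of $p_2$ are $1/4$ and $7/24$. Hence $K=1/96$.

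Second, the inequality $\mathbb V(t)\le\sigma^2$ for $\ell=1$, that is, $Z\ge0$, requires $N\ge2$.

**4. Ancestral lineage.** For $x$ in generation $k$ and $j\le k$, let $\varepsilon_j(x):=1$ if the ancestor of $x$ in generation $j$ is a copy made at cycle $j$, and $\varepsilon_j(x):=0$ otherwise. Given the genealogy, $s(x)$ has mean $\mu\sum_j\varepsilon_j(x)$ and variance $\nu\sum_j\varepsilon_j(x)$.

DEFINITION 4. Let $f_k(u):=(1-\lambda_k)u+\lambda_ku^2$, an increasing bijection of $[0,1]$. Let $T_0$ be an auxiliary exponential variable of mean $1/N$. Define $U_0:=e^{-T_0}$ and
$$U_k:=f_k^{-1}(U_{k-1}),\quad T_k:=-\log U_k,\quad q_k:=\frac{\lambda_kU_k}{f_k'(U_k)},\quad d_k:=\alpha_k-q_k,\quad\Delta:=\sum_kd_k.$$
All these are functions of $T_0$. A dot denotes the derivative with respect to $T_0$.

We have $\mathbb P(U_k\le u)=(f_1\circ\dots\circ f_k(u))^N=\mathbb E(u^{S_k})$. Thus $U_k$ is distributed as the maximum of $S_k$ independent uniform variables, and
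$$\mathbb E(T_k)=\mathbb E\frac1{S_k},\qquad\mathbb E(1-U_k)=\mathbb E\frac1{S_k+1},\qquad\mathbb E\frac{1-U_k}{U_k}=\mathbb E\frac1{S_k-1},\tag{4}$$
the last identity being used for $N\ge2$ only.

LEMMA 5. *Let $x$ be uniform in generation $k\le n$.*

(i) *Given $\mathcal S$, the $\varepsilon_j(x)$ are independent Bernoulli variables with means $p_j$.*

(ii) *The vector $(\varepsilon_j(x))_{j\le k}$ has the law of Bernoulli variables that, given $T_0$, are independent with means $q_j$.*

*Consequently,*
$$A_k=\mathbb E(d_k),\qquad K=\sum_{j\ne k}\operatorname{Cov}(d_j,d_k).\tag{5}$$

PROOF. Let $\Sigma_k:=\sum_y\prod_{j\le k}z_j^{\varepsilon_j(y)}$, where $y$ runs over generation $k$. The generating function of the vector is $\mathbb E(\Sigma_k/S_k)$.

(i) The sizes after time $k$ depend on $\mathcal F_k$ only through $S_k$. Hence, given $\mathcal F_{k-1}$ and $\mathcal S$, the set $I_k$ of particles copied at cycle $k$ is a uniform subset of size $J_k$ of generation $k-1$. The conditional mean of $\Sigma_k/S_k$ is therefore $(1-p_k+p_kz_k)\Sigma_{k-1}/S_{k-1}$. Iterating proves (i).

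(ii) Let $\Phi_k(u):=\mathbb E(\Sigma_ku^{S_k-1})$, so that $\mathbb E(\Sigma_k/S_k)=\int_0^1\Phi_k(u)\,du$ and $\Phi_0(u)=Nu^{N-1}$. Condition on $\mathcal F_{k-1}$ and consider one term of $\Sigma_{k-1}$. Its particle contributes a factor $1-\lambda_k+\lambda_k(1+z_k)u$, and each other particle contributes $f_k(u)$. Thus
$$\Phi_k(u)=\Phi_{k-1}(f_k(u))\,f_k'(u)\Big(1+(z_k-1)\frac{\lambda_ku}{f_k'(u)}\Big).$$
Iterate, and take $f_1\circ\dots\circ f_k(u)$ as the variable of integration. This gives $\int_0^1\Phi_k=\mathbb E\prod_{j\le k}(1-q_j+q_jz_j)$, which is (ii).

Computing the means and the pairwise covariances of the $\varepsilon_j(x)$ from (i) and from (ii) gives (5). □

LEMMA 6. *For every $k$,*
$$c_k\gamma_k(1-U_0)\le c_k(1-\alpha_k)(1-U_{k-1})\le d_k\le c_k\gamma_k\frac{1-U_0}{U_0}.\tag{6}$$
*Moreover $0\le K\le\beta^2$ and $V\le b\le\beta$, with $V<b$ if some $\lambda_k>0$.*

PROOF. Drop the index $k$ and write $u=U_k$. Then
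$$d=\frac{\alpha(1-\lambda)(1-u)}{f'(u)},\qquad(1+\lambda)u\le f'(u)\le1+\lambda,$$
so $c(1-u)\le d\le c(1-u)/u$. Next,
$$1-f(u)=(1-u)(1+\lambda u),\qquad\frac{1-f(u)}{f(u)}=\frac{1-u}u\Big(1+\frac\lambda{1-\lambda+\lambda u}\Big).$$
Hence
$$1-U_k\ge(1-\alpha_k)(1-U_{k-1}),\qquad\frac{1-U_k}{U_k}\le(1-\alpha_k)\frac{1-U_{k-1}}{U_{k-1}},\tag{7}$$
and (6) follows. In particular, $0\le q_k\le\alpha_k$ and $0\le A_k\le\alpha_k$.

We now differentiate. Since $f(u)/(uf'(u))=1-q$ and $u\,\partial q/\partial u=q(1-2q)$,
$$\dot T_k=(1-q_k)\dot T_{k-1},\qquad\dot d_k=q_k(1-2q_k)\dot T_k.\tag{8}$$
Thus $0\le\dot d_k\le\dot T_{k-1}-\dot T_k$, the second inequality being strict if $\lambda_k>0$. Summing,
$$0\le\dot\Delta\le1-\dot T_n\le1-\gamma_n.$$
Both $\Delta$ and $T_n$ vanish at $T_0=0$, so $\Delta\le T_0-T_n\le(1-\gamma_n)T_0$. Taking expectations gives the assertions on $V$ and $b$.

The $d_k$ are nondecreasing functions of the same variable, so their covariances are nonnegative. Hence $0\le K\le\mathbb V(\Delta)$. Since $\Delta$ is $(1-\gamma_n)$-Lipschitz, $\mathbb V(\Delta)\le(1-\gamma_n)^2\mathbb V(T_0)=\beta^2$. □

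**5. Variance of the population mean.** By Lemma 5(i), $\mathbb E(M_n\mid\mathcal S)=\mu\sum_kp_k$. Therefore
$$R=\mathbb E\,\mathbb V(M_n\mid\mathcal S)+\mu^2\sum_k\mathbb V(p_k)+\mu^2K.\tag{9}$$
Lemma 6 controls the last term. We bound the other two.

LEMMA 7. *We have $\nu b/2\le\mathbb E\,\mathbb V(M_n\mid\mathcal S)\le(2\nu+\mu^2)b$.*

PROOF. Writing $\xi_y$ for the increment of the copy of $y$,
$$M_k-M_{k-1}-\mu p_k=\frac1{S_k}\sum_{y\in I_k}\big[(s(y)-M_{k-1})+(\xi_y-\mu)\big].$$
Given $\mathcal S$, these are martingale differences, because $I_k$ is a uniform subset. The variance formula for sampling without replacement gives
$$\mathbb V(M_n\mid\mathcal S)=\sum_kw_k\big(\nu+\theta_k\,\mathbb E(D_{k-1}\mid\mathcal S)\big),\qquad w_k:=\frac{p_k}{S_k},\quad\theta_k:=\frac{S_{k-1}-J_k}{S_{k-1}-1}.\tag{10}$$
We set $\theta_k:=0$ if $J_k=0$ or $S_{k-1}=1$, so that $0\le\theta_k\le1$. For $x$ uniform in generation $k-1$, Lemma 5(i) gives
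$$\mathbb E(D_{k-1}\mid\mathcal S)\le\mathbb V(s(x)\mid\mathcal S)\le(\nu+\mu^2)\sum_{j<k}p_j.$$
Since $S_{k-1}\le S_k\le2S_{k-1}$, we have $w_k\le1/S_{k-1}-1/S_k\le2w_k$. Telescoping yields
$$\frac b2\le\mathbb E\sum_kw_k\le b,\qquad\sum_jp_j\sum_{k>j}w_k\le\sum_j\frac{p_j}{S_j}=\sum_jw_j.$$
So (10) lies between $\nu\sum_kw_k$ and $(2\nu+\mu^2)\sum_kw_k$, and the lemma follows. □

LEMMA 8. *For every $k$, $(1-\alpha_k)A_k/2\le\mathbb V(p_k)\le A_k$.*

PROOF. Let $Y:=J_k/S_{k-1}-\lambda_k$ and drop the index $k$. Then
$$\mathbb E(Y)=0,\qquad\mathbb E(Y^2)=\lambda(1-\lambda)\mathbb E(1/S_{k-1}),\qquad(1+\lambda)(p-\alpha)=(1-p)Y.$$
Taking expectations in the last identity gives $\operatorname{Cov}(p,Y)=(1+\lambda)A$. The identity also shows that $p-\alpha$ and $Y$ have the same sign, so $(1+\lambda)(p-\alpha)^2\le(p-\alpha)Y$. Hence $\mathbb V(p)\le\mathbb E[(p-\alpha)^2]\le A$.

For the lower bound, (4), (5) and (6) give
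$$A\ge\frac{\lambda(1-\lambda)}{(1+\lambda)^3}\,\mathbb E\frac1{S_{k-1}+1}\ge\frac{\mathbb E(Y^2)}{2(1+\lambda)^3}.$$
By the Cauchy–Schwarz inequality,
$$(1+\lambda)^2A^2\le\mathbb V(p)\,\mathbb E(Y^2)\le2(1+\lambda)^3A\,\mathbb V(p).$$
This proves the lower bound, which is trivial if $A=0$. □

**6. Moments of uniform samples—proofs.** Let $x$ be uniform in generation $n$ and $L:=\sum_k\varepsilon_k(x)$. By Lemma 5(i), $\varepsilon_k(x)$ has mean $\alpha_k-A_k$, and
$$\mathbb E(L)=W-V,\qquad\mathbb V(L)=\sum_k\alpha_k(1-\alpha_k)-V'+K.$$

PROOF OF THEOREM A. We have $\mathbb E(t)=\mu\mathbb E(L)$, and $V\le\beta$ by Lemma 6. Summing (6) gives $v(1-U_0)\le\Delta\le v(1-U_0)/U_0$. Take expectations and use (4) with $k=0$. □

PROOF OF THEOREM B. Each sampled state has variance $\nu\mathbb E(L)+\mu^2\mathbb V(L)=\sigma^2-Z$. Given $\mathcal F_n$, the sampled states are independent with mean $M_n$, so any two have covariance $R$. This proves the formula for $\mathbb V(t)$.

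Since $0\le A_k\le\alpha_k\le1/2$,
$$0\le V'\le\sum_k(1-\alpha_k)A_k\le V.\tag{11}$$
Together with $0\le K\le\beta^2$, this gives the bounds on $Z$. Inserting Lemmas 6, 7 and 8 in (9), we get
$$\frac12\Big(\nu b+\mu^2\sum_k(1-\alpha_k)A_k\Big)\le R\le(2\nu+\mu^2)\beta+\mu^2\beta+\mu^2\beta^2.$$
The right side is the stated upper bound. Since $b\ge V$, the left side is at least $(\nu+\mu^2)V/4$, and by (11) it is at least $(\nu V+\mu^2V')/2\ge Z/2$.

Finally, if $0<\lambda_k<1$ for some $k$, then $b>V$ and $0<A_k<\alpha_k$, so the middle inequality of (11) is strict. Thus $2R>Z$ in the nondegenerate case. □

**7. Complements.**

7.1. *Samples of size one.* Let $G:=\sum_kd_k(1-2\alpha_k+d_k)$, so that $0\le G\le\Delta\le T_0$. By (5),
$$Z=\nu V+\mu^2\big(\mathbb E(G)-\mathbb V(\Delta)\big).$$

PROOF OF PROPOSITION 2(i). We start with a weighted Poincaré inequality of a classical kind; compare Klaassen (1985). For $y<y'$, the Cauchy–Schwarz inequality gives
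$$(\Delta(y')-\Delta(y))^2\le(e^{y'}-e^y)\int_y^{y'}e^{-r}\dot\Delta(r)^2\,dr.$$
If $T_0'$ is an independent copy of $T_0$, then
$$\mathbb E\big[(e^{T_0'}-e^{T_0})\mathbf 1_{\{T_0<r<T_0'\}}\big]=\frac N{N-1}e^{-(N-1)r}(1-e^{-r}).$$
Since $\mathbb V(\Delta)$ is the integral of $(\Delta(T_0')-\Delta(T_0))^2$ over $\{T_0<T_0'\}$, we obtain
$$(N-1)\mathbb V(\Delta)\le\mathbb E[(1-U_0)\dot\Delta^2].\tag{12}$$

From $1-2q_k=(1-\lambda_k)/f_k'(U_k)$ we get
$$d_k=\alpha_k(1-2q_k)(1-U_k),\qquad1-2\alpha_k+d_k=(1-\alpha_k)(1-2q_k)(1+\lambda_kU_k).$$
Therefore
$$G=\sum_k\alpha_k(1-\alpha_k)(1-2q_k)^2(1-U_{k-1}).$$
By (8), $\sum_kq_k\dot T_k\le1-\gamma_n$ and $q_k\dot T_k\le\alpha_k(1-\alpha_k)\dot T_{k-1}$. The Cauchy–Schwarz inequality then gives
$$\dot\Delta^2\le(1-\gamma_n)\sum_k\alpha_k(1-\alpha_k)(1-2q_k)^2\,\dot T_{k-1}.$$
From index $k-1$ to $k$, the ratio $\dot T_k/(1-U_k)$ is multiplied by
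$$(1-q_k)(1+\lambda_kU_k)=1-\lambda_k^2U_k(1-U_k)/f_k'(U_k)\le1.$$
Hence $(1-U_0)\dot T_{k-1}\le1-U_{k-1}$, and so $(1-U_0)\dot\Delta^2\le(1-\gamma_n)G$. By (12),
$$Z\ge\nu V+\mu^2\gamma_n\mathbb E(G)\ge0.$$
Both $V$ and $\mathbb E(G)$ are positive if some $\lambda_k$ lies in $(0,1)$. □

PROOF OF PROPOSITION 2(ii). Take $N=1$, $\nu=0$, $\mu=1$, $\lambda_1=1/2$ and $\lambda_k=n^{-1/2}$ for $2\le k\le n$. Let $n\to\infty$. By (8), for $k\ge2$,
$$(1-3n^{-1/2})(T_{k-1}-T_k)\le d_k\le T_{k-1}-T_k.$$
Also $T_n\to0$ by (7), since $\gamma_n\to0$. Thus $\Delta\to d_1+T_1$ and $G\to d_1/3+d_1^2+T_1$. By dominated convergence,
$$Z\to\mathbb E(d_1)/3+(\mathbb Ed_1)^2+\mathbb E(T_1)-\mathbb V(T_1)-2\operatorname{Cov}(d_1,T_1).$$
Here $U_1$ has density $u+1/2$ and $d_1=(1-U_1)/(6U_1+3)$. Hence
$$\mathbb E(d_1)=\tfrac1{12},\qquad\mathbb E(T_1)=\tfrac34,\qquad\mathbb E(T_1^2)=\tfrac54,\qquad\mathbb E(d_1T_1)=\tfrac18.$$
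The limit of $Z$ is $\frac1{36}+\frac1{144}+\frac34-\frac{11}{16}-\frac18=-\frac1{36}$. □

7.2. *Finer constants.* Keeping the factor $\theta_k$ in (10) gives a more detailed bound on $R$. Assume that $N\ge2$. By (4) and (7), applied to the process restarted at time $j\le k$,
$$\mathbb E\Big(\frac1{S_k-1}\,\Big|\,\mathcal F_j\Big)\le\frac{\gamma_k/\gamma_j}{S_j-1}.$$
Also $1/(S_j-1)\le(1-p_j)/(S_{j-1}-1)$. Jensen's inequality gives $\mathbb E(p_j\mid\mathcal F_{j-1})\le\alpha_j$, and then $\mathbb E(p_j(1-p_j)\mid\mathcal F_{j-1})\le\alpha_j(1-\alpha_j)$. Combining these facts,
$$\mathbb E(p_j/S_k)\le\alpha_j\gamma_k/(N-1)\qquad(j\le k).$$
Since $J_k$ is conditionally binomial and $S_k\ge S_{k-1}$, we have $\mathbb E(w_k\theta_k\mid\mathcal F_{k-1})\le\lambda_k(1-\lambda_k)/S_{k-1}$. Finally, $\beta+\beta^2\le(1-\gamma_n)/(N-1)$ and $1-\gamma_n=\sum_k\alpha_k\gamma_{k-1}$. So (9) and (10) yield
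$$(N-1)R\le\nu\sum_k\alpha_k\gamma_k+\mu^2\sum_k\alpha_k\gamma_{k-1}+(\nu+\mu^2)\sum_{j<k}\alpha_j\lambda_k(1-\lambda_k)\gamma_{k-1}.$$
Term by term, this is at most the bound for $S_0\ge2$ in Corollary 15 of Piau (2005a). We do not rederive the second list of constants in that corollary, designed for $S_0=1$. The bound $R\le3(1-\gamma_n)(\nu+\mu^2)/N$ from Theorem B takes its place.
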